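# Selection and stability of spatiotemporal accessible solitons in fractional dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract**: We determine which "accessible solitons" in a space of fractional dimension (FD) $2<D<3$ remain solitons when the nonlocal response is a Gaussian of large but finite width, and which of them are stable. Of the family of oscillator modes $(n,l,m)$, only the spherical modes, two dipoles and one quadrupole survive. The others are replaced by self-consistent mixtures of modes. The excited spherical solitons and the dipoles are unstable, with explicit growth rates that also apply at $D=3$. The quadrupole is stable below a critical dimension $D_*\approx2.680$ and unstable above it. Stable states of arbitrarily high order nevertheless exist: necklaces of $2N$ beads, with $N=3$ or $N\ge8$, for all but finitely many $D$, and vortex rings of any charge for every $2<D\le3$. Stability is understood in the spectral sense, and all results are proved analytically.

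## 1. Introduction

Spaces of non-integer dimension, equipped with Stillinger's Laplacian [1], give compact descriptions of anisotropic confinement, for instance of excitons in layered solids [2]. In nonlinear optics they have been combined with the Snyder–Mitchell model [3], which replaces a strongly nonlocal response by a harmonic-oscillator (HO) potential proportional to the beam power. The modes of this potential are called accessible solitons. Such self-trapping has been observed in nematic liquid crystals [4].

FD accessible solitons were studied in two coordinates in Ref. [5]. Zhong, Belić, Malomed, Zhang and Huang [6] obtained the spatiotemporal family $(n,l,m)$ for $2<D\le3$, tested it by simulations, and left its structural stability open. A $\mathcal{PT}$-symmetric version followed [7]. Since the power is conserved, these models are effectively linear. In integer dimensions, Maeda and Masaki [8] proved that the Hermite–Gauss states of the exactly parabolic response are all orbitally stable.

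A response of finite width makes the problem truly nonlinear. For the Gaussian response, numerical work in two dimensions has produced stable vortices, dipoles and soliton clusters [9–12], as well as unstable radial and quadrupole states [13]. Three-dimensional rotating states were studied in Ref. [14], and perturbative corrections to the HO profiles in Ref. [15]. The closeness to a linear model led to the expectation that higher-order states become stable at sufficiently high power [9,10].

In this work we treat the finite-width problem for $2<D\le3$ and show that this expectation fails there. The HO levels are degenerate and equidistant, so the first correction to the parabolic response decides both existence and stability. We obtain a necessary and sufficient condition for a mode $(n,l,m)$ to survive, classify the stability of the survivors, and construct stable solitons of arbitrarily high order. To our knowledge these results are new. The strategy of bifurcating from HO levels and following eigenvalues of opposite Krein signature is taken from the theory of trapped condensates [16,17].

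Section 2 introduces the model. Existence and selection are established in Section 3, and stability in Section 4. Section 5 is the conclusion, and the Appendix contains three technical estimates.

## 2. The model

We use the coordinates
$$X=(x_1,x_2,x_3)=(x,\tau,y)=r(\sin\theta\cos\varphi,\ \cos\theta,\ \sin\theta\sin\varphi).$$
Let $\xi=(x,\tau)$, with polar angle $\vartheta$ in the $\xi$-plane, and put $\delta=D-2\in(0,1]$. The three coordinates carry the dimensions $(d_1,d_2,d_3)=(1,1,\delta)$. Fields are even in $y$, and integrals and $L^2$ norms refer to $dX=|y|^{D-3}dx\,d\tau\,dy$. The model is

$$i\frac{\partial u}{\partial\zeta}+\frac12\nabla^2u+\frac{u}{2\varepsilon}\int K_\varepsilon(X,X')|u(X')|^2dX'=0,\qquad \|u\|=1, \tag{1a}$$

$$\nabla^2=\partial_x^2+\partial_\tau^2+\partial_y^2+\frac{D-3}{y}\partial_y, \tag{1b}$$

$$K_\varepsilon=e^{-\varepsilon(|\xi-\xi'|^2+y^2+y'^2)}\,\Xi(2\varepsilon yy'),\qquad \Xi(z)=\sum_{k\ge0}\frac{(z^2/4)^k}{k!\,(\delta/2)_k}. \tag{1c}$$

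Operator (1b) is the FD Laplacian of Ref. [6]. Up to a constant factor, $K_\varepsilon$ is its heat kernel, the kernel of $e^{\nabla^2/4\varepsilon}$. At $D=3$ it acts on even functions as $e^{-\varepsilon|X-X'|^2}$. Rescaling $X$ by $\sqrt\varepsilon$ and $\zeta$ by $\varepsilon$ gives a response of unit width and the power $1/(2\varepsilon^2)$, so small $\varepsilon$ means high power.

For any kernel we write $U[\rho]=\int U(X,X')\rho(X')dX'$. After removing a constant from the potential, a soliton $e^{-i\mu\zeta}u(X)$ obeys

$$(h-\mu)u=0,\qquad h=-\tfrac12\nabla^2+U[|u|^2],\qquad U=\frac{1-K_\varepsilon}{2\varepsilon}. \tag{2}$$

Put $A_2=|\xi-\xi'|^2+y^2+y'^2$ and $A_4=A_2^2+4y^2y'^2/\delta$. Then

$$U=\tfrac12A_2+\varepsilon B_\varepsilon,\qquad |B_\varepsilon|\le C(r^2+r'^2)^2,\qquad B_\varepsilon\to-\tfrac14A_4\ \text{ pointwise as }\varepsilon\to0. \tag{3a}$$

Here and below $C$ is independent of $\varepsilon$. For a centered field, the term $A_2/2$ produces the potential $r^2/2+\text{const}$, which is the model of Ref. [6].

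If $\rho$ has unit integral and is invariant under $\xi\to-\xi$, we also have

$$U[\rho]=W+\int W\rho+\varepsilon T[\rho],\qquad W=\frac{1-e^{-\varepsilon r^2}}{2\varepsilon},\qquad |T|\le C\,W(X)(1+r')^6, \tag{3b}$$

with a symmetric kernel $T$. Both bounds are proved in Appendix A.

## 3. Solitons and the selection of spherical eigenmodes

The eigenfunctions of $H_0=\frac12(-\nabla^2+r^2)$ are

$$\psi_{nlm}\propto r^lL_n^{(l+D/2-1)}(r^2)\,e^{-r^2/2}\,\sin^m\!\theta\;C_{l-m}^{(m+D/2-1)}(\cos\theta)\,C_m^{((D-3)/2)}(\cos\varphi), \tag{4}$$

with $0\le m\le l$ and eigenvalue $N+D/2$, where $N=2n+l$. At $D=3$ the last factor is read as $\cos m\varphi$. The closed form printed in Ref. [6] has the Gegenbauer index $|D-3|/2$ and a Legendre factor that is not smooth on one half of the polar axis. We use the regular solutions (4) of the same separated problem, with the same labels.

The eigenspace with given $N$ will be called shell $N$. Its projector is $\Pi_N$, and its dimension is $\lfloor(N+2)^2/4\rfloor$. Shell $N$ contains the vortex ring and the necklace of $2N$ beads,

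$$V_N\propto(x+i\tau)^Ne^{-r^2/2},\qquad R_N\propto\operatorname{Re}V_N\quad(N\ge1). \tag{5}$$

All modes are normalized to unit power.

**Theorem 1 (existence).** *Fix $2<D\le3$ and $N$, and let $\varepsilon$ be small enough.*

(a) *Equation (2) has at least $\lfloor(N+2)^2/4\rfloor$ real solutions, distinct up to sign, whose distance from shell $N$ tends to zero with $\varepsilon$.*

(b) *Each of $V_N$, $R_N$ and, for $N=2n$, $\psi_{n00}$ is the limit of a family of solitons with the same symmetry.*

*All these solitons satisfy $\|e^ru\|\le C$.*

*Proof.* We work in one of the following real Hilbert spaces:

- real functions with given parities in $x$ and $\tau$;
- real functions of $r$;
- $e^{iN\vartheta}$ times real functions of $(|\xi|,y)$;
- real functions that are even in $\vartheta$ and change sign under $\vartheta\to\vartheta+\pi/N$.

The equation preserves each space. For the second one, note that the heat semigroup maps radial Gaussians to radial Gaussians, and these span the radial functions.

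By (3b), Eq. (2) becomes
$$(H-\lambda)u+\varepsilon\mathcal N(u)=0,\qquad H=-\tfrac12\nabla^2+W,\qquad \mathcal N(u)=T[|u|^2]u.$$
Let $P$ be the spectral projector of $H$ for the eigenvalues near $N+D/2$. By Appendix B, these eigenvalues are within $O(\varepsilon)$ of $N+D/2$, and $P\to\Pi_N$.

Introduce the norms $\|f\|_\pm=\|(1+W)^{\pm1/2}e^rf\|$. By (3b), the cubic map $\mathcal N$ is uniformly bounded from the $+$ norm to the $-$ norm. By Appendix C, unit vectors in $\operatorname{Ran}P$ have bounded $+$ norm, and $(H-\lambda)^{-1}(1-P)$ is uniformly bounded from $-$ to $+$ for $|\lambda-N-D/2|\le1/2$.

For a unit vector $v\in\operatorname{Ran}P$, set $u=\alpha v+w$ with $Pw=0$ and $\alpha=(1-\|w\|^2)^{1/2}$. The system

$$w=-\varepsilon(H-\lambda)^{-1}(1-P)\mathcal N(u),\qquad \lambda=\langle v,Hv\rangle+\frac\varepsilon\alpha\langle v,\mathcal N(u)\rangle \tag{6}$$

is a contraction in a ball $\|w\|_+\le C\varepsilon$. Its solution $u(v)$ is smooth and odd in $v$. The residual $\mathcal R=(H-\lambda)u+\varepsilon\mathcal N(u)$ lies in $\operatorname{Ran}P$ and is orthogonal to $v$.

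In the last three spaces the shell is one-dimensional, so $\mathcal R=0$. This proves (b).

For (a), consider the even function
$$\mathcal E(v)=\langle u,Hu\rangle+\frac\varepsilon2\int|u|^2\,T[|u|^2].$$
Since $\|u(v)\|=1$, its derivative along a tangent vector $v'$ equals $2\alpha\langle\mathcal R,v'\rangle$. Its critical points are therefore solitons. By the Lusternik–Schnirelmann theorem, an even $C^1$ function on the unit sphere of a $d$-dimensional space has at least $d$ pairs of critical points [18]. Summing over the parities gives (a). ∎

To identify the possible limits, represent shell $N$ by homogeneous polynomials of degree $N$, through $f\mapsto e^{-r^2/2}e^{-\nabla^2/4}f$. Under this map:

- the shell-diagonal part of $x_i^2$ becomes $x_i\partial_i+d_i/2$;
- the angular operator $\Lambda$, with eigenvalues $l(l+D-2)$, becomes $N(N+D-2)-r^2\nabla^2$.

The Laguerre recurrence gives $\frac32(N+D/2)^2-\frac12\Lambda+\text{const}$ for the shell-diagonal part of $r^4$.

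Let $\psi$ belong to shell $N$, with $|\psi|^2$ even in $x$ and in $\tau$. Put $\sigma_i=\langle x_i^2\rangle_\psi/d_i-\frac12$. Then
$$A_4[|\psi|^2]=r^4+2\langle r^2\rangle_\psi\, r^2+4\sum_i(\sigma_i+\tfrac12)x_i^2+\text{const}.$$
Up to an affine function of the shell number $\hat N$, the shell-diagonal part of this potential is

$$M=\hat N^2+\tfrac12r^2\nabla^2+4\sum_i\sigma_i\,x_i\partial_i-\kappa, \tag{7}$$

where the constant $\kappa$ is fixed by $\langle\psi,M\psi\rangle=0$.

We say that $\psi$ *survives* if, along some sequence $\varepsilon\to0$, it is the $L^2$ limit of solitons for which $\|(1+r)^3u\|$ stays bounded. No symmetry is required of these solitons. A necessary condition for survival is

$$M\psi=0. \tag{8}$$

Indeed, translate $u$ by $o(1)$ so that $\int\xi|u|^2=0$. Testing Eq. (2) against any $\phi$ in shell $N$ gives
$$\langle B_\varepsilon[|u|^2]\phi,u\rangle=\gamma_\varepsilon\langle\phi,u\rangle,$$
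with $\gamma_\varepsilon$ independent of $\phi$. By (3a) and the moment bound, the left side tends to $-\frac14\langle\phi,A_4[|\psi|^2]\psi\rangle$. The choice $\phi=\psi$ shows that $\gamma_\varepsilon$ converges, and (8) follows.

**Theorem 2 (selection).** *Let $2<D<3$. The mode $\psi_{nlm}$ survives if and only if $l=0$, or $(n,l,m)$ is one of $(0,1,0)$, $(0,1,1)$, $(0,2,1)$.*

*Proof.* The three exceptional modes correspond to the polynomials $\tau$, $x$ and $x\tau$. They are $R_1$ and $R_2$ up to rotations of the $\xi$-plane, so sufficiency follows from Theorem 1(b).

For necessity, note that $\psi_{nlm}$ corresponds to
$$f=r^{2n}\cdot r^{l-m}C_{l-m}^{(m+D/2-1)}(\tau/r)\cdot\varrho^mC_m^{((D-3)/2)}(x/\varrho),\qquad \varrho^2=x^2+y^2 .$$
This is an eigenvector of $r^2\nabla^2$. Hence (8) says that all monomials of $f$ have the same weight when $x_i$ is given the weight $\sigma_i$. Each of the three factors must then have the same property, because the parts of highest weight multiply, and so do those of lowest weight. This has the following consequences.

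- If $n\ge1$, the factor $r^{2n}$ forces $\sigma_1=\sigma_2=\sigma_3$.
- If $l-m\ge2$, the second factor contains $\tau^{l-m}$, $\tau^{l-m-2}x^2$ and $\tau^{l-m-2}y^2$, so again $\sigma_1=\sigma_2=\sigma_3$.
- If $m\ge2$, the third factor contains $x^m$ and $x^{m-2}y^2$, so $\sigma_1=\sigma_3$.

On the other hand, the Gegenbauer recurrence gives, for the probability density proportional to $[C_k^{(\beta)}(\cos\alpha)]^2\sin^{2\beta}\alpha$ with $k\ge1$,

$$\langle\cos^2\alpha\rangle-\frac1{2\beta+2}=\frac{\beta k(k+2\beta)}{2(\beta+1)\left[(k+\beta)^2-1\right]}. \tag{9}$$

This is nonzero for $\beta>-1/2$, $\beta\ne0$.

Suppose that a mode outside the list survives. One of the three cases applies, so $\sigma_1=\sigma_3$, that is, $\langle\cos^2\varphi\rangle=1/(D-1)$. Equation (9) with $\beta=(D-3)/2$ forces $m=0$. Then one of the first two cases applies, so $\langle\cos^2\theta\rangle=1/D$. Equation (9) with $\beta=(D-2)/2$ forces $l=0$, a contradiction. ∎

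The labels of all higher-order examples displayed in Ref. [6] fall outside this list. The total number of solitons is not reduced, by Theorem 1(a). Their limit profiles solve the algebraic equation (8), which mixes different $(n,l,m)$ within a shell.

The loss of the necklaces $(0,m,m)$ is specific to non-integer $D$. At $D=3$ they are rotated copies of $R_m$, and they survive.

## 4. Analysis of the stability

Perturb a soliton as $e^{-i\mu\zeta}(u+pe^{-i\omega\zeta}+\bar qe^{i\bar\omega\zeta})$. Linearization gives

$$\omega p=(h-\mu)p+u\,U[\eta],\qquad -\omega q=(h-\mu)q+\bar u\,U[\eta],\qquad \eta=\bar up+uq. \tag{10}$$

We call the soliton *stable* if the spectrum of (10) in $L^2\times L^2$ is real, and *unstable* otherwise. The nonlocal terms are Hilbert–Schmidt, so any non-real spectrum consists of eigenvalues.

**Theorem 3 (stability).** *Fix $2<D\le3$ and a family from Theorem 1(b). The following statements hold for all sufficiently small $\varepsilon$.*

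(a) *The spherical soliton $\psi_{n00}$ with $n\ge1$ is unstable. It has a perturbation with growth rate*
$$\operatorname{Im}\omega=\frac\varepsilon4\sqrt{\frac{32n(2n+D)}{D+2}-D^2}+o(\varepsilon).$$

(b) *The dipole $R_1$ is unstable. It has an oscillatory perturbation with*
$$\operatorname{Im}\omega=\frac\varepsilon8\sqrt{(D-2)(10-D)}+o(\varepsilon).$$

(c) *The quadrupole $R_2$ is stable for $D<D_*$ and unstable for $D>D_*$. Here $\delta_*=D_*-2\approx0.680$ is the only root in $(0,1)$ of*
$$\delta^4-24\delta^3+344\delta^2-1376\delta+784=0. \tag{11}$$

(d) *For $N=3$ and for each $N\ge8$, the necklace $R_N$ is stable unless $D$ belongs to a finite set of algebraic numbers, which depends on $N$.*

(e) *The fundamental soliton $V_0$ and all vortex rings $V_N$ are stable. At $D=3$ this holds for arbitrary perturbations, including those odd in $y$.*

In the units where the response has unit width, the growth rates are divided by $\varepsilon$. Thus the rates in (a) and (b) tend to nonzero limits as the power increases.

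We first reduce (10) to finite matrices, and then treat the five cases.

### Reduction to finite matrices

For $\omega\neq0$, integration of (10) gives $\int\eta=0$. By adding a multiple of the phase mode $(u,-\bar u)$, we may assume $p\perp u$ and $q\perp\bar u$, and project (10) onto this subspace. The projected problem has the same nonzero eigenvalues. The part $(r^2+r'^2)/2$ of $U$ drops out of it.

The remaining term of order one, $-\xi\cdot\xi'$, can also be removed. Replace $U$ by $U+s\,\xi\cdot\xi'$ in the terms $U[\eta]$, with $s=0$ or $1$. Write the problem as $\mathcal L_sz=\omega z$, where $z=(p,q)$. The operator $\mathcal L_s$ is self-adjoint for the Krein form $[z,z]=\|p\|^2-\|q\|^2$.

For each component of $\xi$, let $z_1=(\partial_\xi u,\partial_\xi\bar u)$ and $z_2=(\xi u,-\xi\bar u)$. Translation invariance gives
$$\mathcal L_sz_2=-z_1,\qquad \mathcal L_sz_1=-sz_2 .$$
Since $[z_2,z]=\int\xi\eta$, every eigenvector obeys $(\omega^2-s)\int\xi\eta=0$. Hence $\int\xi\eta=0$ whenever $\omega$ is non-real, and $\mathcal L_0$ and $\mathcal L_1$ have the same non-real eigenvalues.

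By (3a),
$$\mathcal L_1=\operatorname{diag}(h-\mu,\ \mu-h)+\varepsilon\mathcal B,$$
where $\mathcal B$ converges in the Hilbert–Schmidt norm as $\varepsilon\to0$.

An eigenvector with non-real $\omega$ is *neutral*, meaning that $\|p\|=\|q\|\neq0$. By the symmetry $\omega\to-\bar\omega$ we may take $\operatorname{Re}\omega\ge0$. The equation for $q$ then puts $-\omega$ within $O(\varepsilon)$ of the spectrum of $h-\mu$. By Appendix B, $\omega=k+O(\varepsilon)$ for some $k\in\{0,\dots,N\}$.

Near each such $k$, the self-adjoint part of $\mathcal L_1$ has an isolated cluster of fixed multiplicity. We apply first-order perturbation theory for bounded perturbations [19], together with Appendix B. The restriction of $-4(\mathcal L_1-k)/\varepsilon$ to its spectral subspace converges, up to a real shift, to the matrix of the problem

$$\nu p=Mp+\Pi_{N+k}\big(\psi A_4[\eta]\big),\qquad -\nu q=Mq+\Pi_{N-k}\big(\bar\psi A_4[\eta]\big),\qquad \eta=\bar\psi p+\psi q. \tag{12}$$

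Here $\psi$ is the limit of $u$, $p$ lies in shell $N+k$, and $q$ lies in shell $N-k$. For $k=0$, the directions $\psi$ and $\bar\psi$ are projected out. Adding a multiple of $\hat N-N$ to $M$ only shifts $\nu$ by a real constant.

The condition $\int\xi\eta=0$ is automatic for $k\ne1$. For $k=1$ we impose it. It defines an invariant subspace, namely the Krein-orthogonal complement of the limits of the exact eigenvectors $z_2-z_1$, which are not neutral.

We thus have two tests, each of which can be applied separately in every symmetry class.

- **Instability.** A non-real $\nu$ gives an eigenvalue with $\operatorname{Im}\omega=-\frac\varepsilon4\operatorname{Im}\nu+o(\varepsilon)$.
- **Stability.** If (12) has no neutral eigenvector, the cluster is real for small $\varepsilon$. Otherwise, normalized eigenvectors with non-real $\omega$ would accumulate at a neutral eigenvector of (12).

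An algebraically simple real eigenvalue never has a neutral eigenvector. It is therefore enough to show that all $\nu$ are real and simple.

Since $\int\eta=\int\xi\eta=0$, the coupling in (12) is, up to a constant,

$$A_4[\eta]=2r^2\!\int\! r^2\eta+4\sum_{i,i'=1}^2\xi_i\xi_{i'}\!\int\!\xi_i\xi_{i'}\eta+\frac4\delta y^2\!\int\! y^2\eta-4\xi\cdot\!\int\! r^2\xi\eta. \tag{13}$$

It acts only for $k\le2$, and $\int\bar\eta A_4[\eta]\ge0$.

For real $\psi$, the coupling has rank one in each class used below. It is specified by a function $\chi$, with projections $\chi_\pm$ on the shells $N\pm k$. Define
$$\mathcal G(\nu)=\langle\chi_+,(\nu-M)^{-1}\chi_+\rangle-\langle\chi_-,(\nu+M)^{-1}\chi_-\rangle .$$
Elimination of $p$ and $q$ gives

$$k=0:\ \ \nu^2\in\operatorname{spec}\big[M(M+2|\chi_+\rangle\langle\chi_+|)\big];\qquad k=1:\ \ \mathcal G(\nu)=0;\qquad k=2:\ \ \mathcal G(\nu)=1. \tag{14}$$

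For $k=1$, $\chi$ is a component of $\xi\psi$, and the last term of (13) acts as the Lagrange multiplier for the constraint.

### Spherical solitons

Take $k=0$ and perturbations odd in both $x$ and $\tau$, so that $\chi=\sqrt8\,x\tau\psi$. The projection $\chi_+$ has $l=2$, hence $M\chi_+=-D\chi_+$.

The angular mean of $x^2\tau^2/r^4$ is $1/[D(D+2)]$. The identity $L_n^{(\alpha)}=L_n^{(\alpha+2)}-2L_{n-1}^{(\alpha+2)}+L_{n-2}^{(\alpha+2)}$ shows that the squared radial matrix element of $r^2$, between $l=0$ and $l=2$ in shell $N$, is $N(N+D)$. Thus $\|\chi_+\|^2=8N(N+D)/[D(D+2)]$, and
$$\nu^2=D^2-\frac{16N(N+D)}{D+2}.$$
This is negative for $N=2n\ge2$ and $D\le3$, which proves (a).

### The dipole

Here $\sigma=(1,0,0)$ and $\kappa=5$. Take $k=1$ and $\chi=x\psi$. The component $q$ is the ground mode, on which $M=-5$. For $p$, use the normalized states corresponding to $x^2$ and $\tau^2+y^2$. In this basis
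$$M=\begin{pmatrix}8&\sqrt{D-1}\\ \sqrt{D-1}&D-2\end{pmatrix}.$$
The vector $\chi_+$ lies along the first state, and $\|\chi_+\|^2=2\|\chi_-\|^2$. The equation $\mathcal G=0$ reads
$$2(\nu-5)=\nu-8-\frac{D-1}{\nu-D+2},\qquad\text{that is,}\qquad \nu^2-D\nu+3D-5=0 .$$
Its discriminant is $(D-2)(D-10)<0$, which proves (b).

### Vortex rings

For $V_N$, and also for $R_N$ with $N\ge2$, we have $\sigma=(N/2,N/2,0)$. We may therefore take

$$M=\hat N^2-N^2+J,\qquad J=\tfrac12r^2\nabla^2-2Ny\,\partial_y. \tag{15}$$

For $V_N$, the problem splits into classes in which $p\propto e^{i(N+s)\vartheta}$ and $q\propto e^{i(s-N)\vartheta}$, with integer $s$. The angular charges in shell $N'$ cannot exceed $N'$ in modulus. If both $p$ and $q$ are nonzero, this requires $s\le k$ and $s\ge k$. Hence $p\propto V_{N+k}$ and $q\propto\bar V_{N-k}$.

For $k=0$ these directions have been projected out. For $k\ge1$, $J$ annihilates both functions, so a neutral eigenvector would satisfy
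$$0=\nu(\|p\|^2-\|q\|^2)=\langle p,Mp\rangle+\langle q,Mq\rangle+\int\bar\eta A_4[\eta]\ \ge\ 2k^2\|p\|^2>0 .$$
This is impossible, so $V_N$ is stable.

At $D=3$, the same argument applies on the whole of $L^2(\mathbb R^3)$. One uses the kernel $e^{-\varepsilon|X-X'|^2}$ and treats translations in $y$ like those in $\xi$. The bound on the charges again leaves only $V_{N+k}$ and $\bar V_{N-k}$. This proves (e).

### The quadrupole and the necklaces

Let $\psi=R_N$ with $N\ge2$. The polynomials $(x\pm i\tau)^{|c|}|\xi|^{2a}y^{2b}$, of charge $c$ and degree $|c|+2a+2b$, correspond to an orthogonal basis. For fixed shell and charge, $J$ is tridiagonal in $b$. After normalization its entries are

$$J_{bb}=2a(a+|c|)+b(2b+\delta-2)-4Nb,\qquad J_{b,b+1}^2=2a(a+|c|)(b+1)(2b+\delta). \tag{16}$$

The states with $b=0$ are the planar oscillator states $|n_+,n_-\rangle$. In terms of the circular ladder operators,
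$$\psi=\frac{|N,0\rangle+|0,N\rangle}{\sqrt2},\qquad x+i\tau=\hat a_+^\dagger+\hat a_- .$$

The symmetry of the soliton splits $\mathcal L_1$ according to the charge of $p$ and $q$ modulo $2N$. The coupling (13) acts only in the classes $c\equiv N$, $N\pm1$ and $N\pm2$. The two signs are mirror images, so we take the upper one. The classes $N\pm2$ coincide when $N=2$. Accordingly, put $g=2$ for $N=2$ and $g=1$ for $N\ge3$.

*Class $c\equiv N$.* For $k\ge1$ there is no $q$ component, and hence no neutral vector. For $k=0$ the cluster has multiplicity two and contains the exact zero mode $(\partial_\vartheta u,\partial_\vartheta u)$. The exchange $p\leftrightarrow q$ maps $\omega$ to $-\omega$, so both eigenvalues are exactly zero.

*Class $c\equiv N+2$, $k=0$.* The states have $c=2-N$ and $b=0,1$. The coupling function is $(x+i\tau)^2\psi$, whose projection is $\sqrt{2N}\,|1,N-1\rangle$. For $N=2$, the conjugate term in (13) contributes equally. By (14) and (16), the values of $\nu^2$ are the eigenvalues of
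$$J\big(J+\operatorname{diag}(4gN,0)\big),\qquad J=\begin{pmatrix}2(N-1)&\sqrt{2(N-1)\delta}\\ \sqrt{2(N-1)\delta}&\delta-4N\end{pmatrix}.$$
The trace and determinant of this product are positive:
$$\operatorname{tr}=4(N-1)(N-1+\delta+2gN)+(4N-\delta)^2,$$
$$\det=32N^2(N-1)\left[2(N-1)+g(4N-\delta)\right].$$

For $N=2$, the discriminant $\operatorname{tr}^2-4\det$ is the polynomial in (11). It decreases on $[0,1]$ from $784$ to $-271$. For $\delta>\delta_*$ the values of $\nu$ are non-real, which proves the instability in (c). For $\delta<\delta_*$ all four are real and simple.

For $N\ge3$ we have $\operatorname{tr}>28N^2-20N$ and $\det<64N^2(N-1)(3N-1)$. Therefore
$$\operatorname{tr}^2-4\det>16N^2(N-3)^2\ge0,$$
and again all four values are real and simple.

*Class $c\equiv N+1$, $k=1$.* The component $p$ ranges over $|N+1,0\rangle$ and the two states with $c=1-N$, while $q\propto|0,N-1\rangle$. The constraint leaves three dimensions. For $\chi=\sqrt2(x+i\tau)\psi$ we get
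$$\chi_+=\sqrt{N+1}\,|N+1,0\rangle+|1,N\rangle,\qquad \chi_-=\sqrt N\,|0,N-1\rangle .$$
With $t=\nu-2N-1$,

$$\mathcal G=\frac{N+1}t-\frac N{t+2}+\left[t-2N-\frac{2N\delta}{t+4N-\delta}\right]^{-1}. \tag{17}$$

The last term has positive residues at two poles, $j_-<\delta-4N<-3N$ and $j_+>0$. At $t=-3N$ it is negative, while the first two terms sum to $(2-N)/[3N(3N-2)]\le0$. Thus $\mathcal G$ changes sign in each of the intervals $(j_-,-3N)$, $(-3N,-2)$ and $(0,j_+)$. All three eigenvalues are real and simple.

*Class $c\equiv N+2$, $k=2$.* Now $p$ ranges over $|N+2,0\rangle$ and the three states with $c=2-N$, while $q\propto|0,N-2\rangle$. For $\chi=(x+i\tau)^2\psi$,
$$\chi_+=\sqrt{\tfrac{(N+1)(N+2)}2}\,|N+2,0\rangle+|2,N\rangle,\qquad \chi_-=\sqrt{\tfrac{N(N-1)}2}\,|0,N-2\rangle .$$
For $N=2$ we keep the part even in $\vartheta$, since the odd part has no $q$ component. Then $\chi$ is replaced by $(\chi+\bar\chi)/\sqrt2$, which doubles the weights of the states with $c=0$. With $t=\nu-4N-4$, the five eigenvalues solve

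$$F(t)\equiv\frac{(N+1)(N+2)}{2t}+g\left[G(t)-\frac{N(N-1)}{2(t+8)}\right]-1=0, \tag{18a}$$

$$G(t)=\left[t-4N-\frac{4N\delta}{Z(t)}\right]^{-1},\qquad Z(t)=t+2N+2-\delta-\frac{4(N-1)(2+\delta)}{t+8N-4-2\delta}. \tag{18b}$$

The function $G$ has positive residues at the eigenvalues $j_1<j_2<j_3$ of the $3\times3$ block (16). The submatrix with $b=1,2$ is negative definite, so $j_2<0$ by interlacing, while $j_3>4N$. Hence $F$ has a root in $(0,j_3)$ and another in $(j_3,\infty)$. We find three more.

First let $N=3$, or $N=2$ with $\delta<1$. The submatrix with $b=0,1$ is greater than $-8$, so $j_2>-8$, and there is a root in $(j_2,0)$. Put $t_*=-2N-6$. Then
$$j_1<4+2\delta-8N<t_*,\qquad Z(t_*)<-4,$$
so $G(t_*)<0$. The other terms of $F(t_*)$ sum to $-3/5$ for $N=2$ and to $-13/12$ for $N=3$. Since $F\to+\infty$ at both ends of $(j_1,-8)$, this interval contains two roots.

Next let $N\ge8$, and put $t_*=-5N/4-5$. Then $t_*+8N-4-2\delta>0$ and
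$$Z(t_*)\ge\frac{3N}4-4-\frac{12(N-1)}{27N/4-11}>0 .$$
Thus $t_*$ exceeds both eigenvalues of the submatrix with $b=1,2$, so $j_2<t_*$. Also $G(t_*)<0$, and
$$F(t_*)-G(t_*)=-\frac{(N-8)(N+36)}{16\,t_*(t_*+8)}\le0 .$$
There are therefore roots in $(j_1,j_2)$, $(j_2,t_*)$ and $(t_*,-8)$.

In both cases all five eigenvalues are real and simple. For $N=2$ no other classes remain, so (c) is proved.

*Uncoupled classes, $N\ge3$.* In all remaining cases, including every $k\ge3$, Eq. (12) reduces to $\nu p=Mp$ and $-\nu q=Mq$. A neutral eigenvector requires

$$2k^2+j+j'=0, \tag{19}$$

where $j$ and $j'$ are eigenvalues of blocks of $J$ in the shells $N+k$ and $N-k$. For $k=0$, only blocks with $|c|<N$ occur, and these have size at least two.

In the monomial basis, the entries of $J$ are affine in $\delta$ with integer coefficients. The product of the left sides of (19), over all eigenvalues of two given blocks, is thus a polynomial in $\delta$ with integer coefficients. We show that it is not identically zero by letting $\delta\to\infty$.

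On each block, $\frac12r^2\nabla^2$ has a one-dimensional kernel, spanned by a harmonic polynomial $f_0$, and its other eigenvalues are at least $\delta$. The term $-4Nb$ in $J$ is bounded. Hence all eigenvalues of $J$ except the lowest tend to $+\infty$, and the lowest is $-4N\langle b\rangle_{f_0}+O(1/\delta)$.

By (16), $\frac12r^2\nabla^2=\delta b+O(\sqrt\delta)$, so $\langle b\rangle_{f_0}=O(1/\delta)$. The lowest eigenvalue therefore tends to zero. If the block has size at least two, $f_0$ depends on $y$, and the trial vector $f_0$ shows that this eigenvalue is strictly negative.

Consequently (19) fails for large $\delta$, both for $k\ge1$ and for $k=0$. There are finitely many pairs of blocks, so (19) can hold only at finitely many algebraic values of $\delta$. This proves (d) and completes the proof of Theorem 3. ∎

## 5. Conclusion

We have constructed FD solitons for a Gaussian response of large but finite width, and determined which accessible solitons they continue. For $2<D<3$, the only modes $(n,l,m)$ that both survive and are stable are the fundamental one and, below $D_*\approx2.680$, the quadrupole $(0,2,1)$. High-order stable solitons are found instead among the necklaces and vortex rings in the $(x,\tau)$ plane. The instability of the dipole and the stability of the vortex rings also hold for ordinary three-dimensional light bullets.

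The results are asymptotic in the power, and the threshold in $\varepsilon$ is not estimated. We have not treated nonlinear stability, the borderline case $D=D_*$, or the exceptional dimensions in Theorem 3(d). For necklaces with $4\le N\le7$, stability at non-exceptional $D$ reduces to locating the roots of Eq. (18), which we leave open.

## Appendix

**A. Bounds on the kernel.** Since $(\delta/2)_k\ge(\delta/2)(k-1)!$, we have $\Xi(z)\le1+zI_1(z)/\delta\le C(1+z)e^z$ for $z\ge0$. Therefore
$$0<K_1\le C(1+r'^2)\,e^{-(r-r')^2/2}.$$
Combined with the Taylor expansion near the origin, this gives $|1-K_1-A_2|\le C(r^2+r'^2)^2$. Now (3a) follows from $K_\varepsilon(X,X')=K_1(\sqrt\varepsilon X,\sqrt\varepsilon X')$.

For (3b), average $K_1$ over $\xi'\to-\xi'$ to get $K^s=e^{-r^2-r'^2}\cosh(2\xi\cdot\xi')\,\Xi(2yy')$. Then $2\varepsilon^2T=\Theta(\sqrt\varepsilon X,\sqrt\varepsilon X')$, where
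$$\Theta=-(1-e^{-r^2})(1-e^{-r'^2})-\big(K^s-e^{-r^2-r'^2}\big).$$
The inequalities $\cosh z-1\le\frac12z^2\cosh z$ and $\Xi(z)-1\le z^2\Xi(z)/(2\delta)$ bound the last bracket by $Cr^2r'^2K^s$. Hence
$$|\Theta|\le C\min(r^2,1)\,r'^2(1+r'^2)^2 .$$
Since $W$ is comparable to $\min(r^2,1/\varepsilon)$, (3b) follows.

**B. Eigenvalue clusters.** Let $\Omega_\varepsilon$ be $W$, or $W+\varepsilon T[|u|^2]$ for a soliton of Theorem 1(b). Then $W/2\le\Omega_\varepsilon\le2W$ for small $\varepsilon$. Moreover, $(\Omega_\varepsilon-r^2/2)/\varepsilon$ is polynomially bounded and has a pointwise limit $\Omega'$. Put $h_\varepsilon=-\frac12\nabla^2+\Omega_\varepsilon$.

A sequence with $\varepsilon\to0$ and with bounded $\|f\|$ and $\langle f,h_\varepsilon f\rangle$ is precompact in $L^2$. Indeed, its mass in $r>R$ is eventually $O(R^{-2})$, and its cutoffs are bounded in the compactly embedded form domain of $H_0$.

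Lower semicontinuity, together with HO trial functions, shows that the min–max values of $h_\varepsilon$ converge to the eigenvalues of $H_0$. Below any fixed level, the spectrum is thus eventually discrete, and the cluster projectors converge in norm to the $\Pi_N$.

For $\phi$ in shell $N$,
$$\langle\phi,(h_\varepsilon-N-D/2)f\rangle=\langle(\Omega_\varepsilon-r^2/2)\phi,f\rangle .$$
Hence the restriction of $(h_\varepsilon-N-D/2)/\varepsilon$ to the cluster converges to $\Pi_N\Omega'\Pi_N$.

**C. Weighted estimate.** This is Agmon's argument [20]. For $\Phi=\min(r,R)$,
$$\operatorname{Re}\langle e^{2\Phi}f,(H-\lambda)f\rangle\ge\tfrac12\|\nabla(e^\Phi f)\|^2+\langle e^\Phi f,(W-\lambda-\tfrac12)e^\Phi f\rangle .$$
For bounded $\lambda$ and small $\varepsilon$, we have $W-\lambda-\frac12\ge(1+W)/2$ outside a fixed ball. Letting $R\to\infty$ gives
$$\|f\|_+\le C\big(\|(H-\lambda)f\|_-+\|f\|\big).$$
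For eigenfunctions, this is the bound on $\operatorname{Ran}P$ used in Theorem 1. Combined with the $L^2$ spectral gap, it gives the resolvent bound used there.

The same inequality yields exponential decay of $\nabla u$ in the $L^2$ sense. By Eq. (2), the functions $\xi u$, $\partial_\xi u$ and $\partial_\vartheta u$ then lie in the domain of $h$, as required in Section 4.
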